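\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conje}[thm]{Conjecture}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\val}{\operatorname{val}}

\title{On integrality and linearizability in the three-parameter
Heideman-Hogan family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heideman and Hogan introduced a three-parameter family of Somos-like
recurrences, and conjectured a complete list of those members which produce
integers when all initial values equal 1. The listed recurrences are known to
be linearizable and to have the Laurent property. We prove that the list is
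complete. Every other member of the family fails to be linearizable, lacks the
Laurent property, and produces infinitely many non-integers from these initial
values.
\end{abstract}

\section{Introduction}

A rational recurrence divides by an earlier term at every step, yet some such
recurrences, like those of Somos \cite{gale}, produce only integers. There are
two standard explanations. The recurrence may have the Laurent property
\cite{fz}, so that its iterates lie in
$\Z[x_0^{\pm1},\ldots,x_{N-1}^{\pm1}]$, or the sequence may satisfy a linear
relation with integer coefficients. Showing that integrality \emph{fails}
throughout an infinite family is a different problem, because numerical
cancellations can occur where symbolic ones do not.

The subject of this paper is the family
\begin{equation}\label{rec}
x_{n+N}\,x_n=x_{n+l}\,x_{n+m}+x_{n+j}+x_{n+k},\qquad l+m=j+k=N,
\end{equation}
where $l,m,j,k$ are positive integers. We call the solution with $N$
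consecutive terms equal to 1 the \emph{unit sequence}. Heideman and Hogan
\cite{hh} found a linear relation for the unit sequence when $l=1$ and
$j=k+1$, and Hone and Ward extended it to arbitrary initial data.

\begin{thm}[\cite{hw}]\label{old}
If $(l,m,j)=(1,2k,k+1)$, then the general solution of (\ref{rec}) satisfies
$x_{n+6k}-K(x_{n+4k}-x_{n+2k})-x_n=0$, where $K$ is a Laurent polynomial in
the initial values.
\end{thm}

Put $q=|j-k|$, and call the parameters \emph{admissible} if $q\in\{0,l,m\}$.
For $j\le k$ this says that $2j\in\{N,l,m\}$. In these terms, Conjecture 1 of
\cite{hh} reads as follows.

\begin{conje}\label{conj}
The unit sequence consists of integers if and only if the parameters are
admissible.
\end{conje}

The admissible cases are now well understood. Hogan proved their integrality
\cite{hogan}, leaving the converse as a conjecture (see also \cite{abs}).
Linear relations for $q=0$ are due to Fordy and Hone \cite{fh}. The cases
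$q\in\{l,m\}$ form the ``Little Pi'' family of Alman, Cuenca and Huang
\cite{ach}. For this family Kamiya, Kanki, Mase and Tokihiro found linear
relations with periodic coefficients \cite{kkmt}, and Hone and Pallister
obtained the extension of Theorem \ref{old} with constant coefficients
\cite{hp}. To our knowledge the ``only if'' part of Conjecture \ref{conj} has
remained open. Our main result settles it, and determines exactly how far
Theorem \ref{old} extends within (\ref{rec}).

\begin{thm}\label{main}
For the recurrence (\ref{rec}) the following are equivalent.
\begin{enumerate}
\item[(i)] The parameters are admissible.
\item[(ii)] The general solution satisfies a non-trivial linear recurrence
whose coefficients lie in $\Q(x_0,\ldots,x_{N-1})$ and do not depend on $n$.
\item[(iii)] The recurrence has the Laurent property.
\item[(iv)] The terms of the unit sequence are integers for all large $n$.
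\end{enumerate}
\end{thm}

Most of the work lies in deducing (i) from (iv). One might try to locate the
first non-integer term, but this requires divisibility properties of
$x_N,x_{N+1},\ldots$ that are hard to control uniformly in the parameters. We
argue globally instead. The generating function of the unit sequence is always
meromorphic in the plane, so by a theorem of Borel it is rational if (iv)
holds. This forces all $5\times5$ discrete Wronskians to vanish. On the other
hand, the recurrence becomes linear modulo 4, and the vanishing of the
Wronskians restricts the roots of its characteristic polynomial. Counting
these roots leaves only the admissible cases and two one-parameter families,
which can be treated directly.

Section 2 contains the proof, section 3 records two consequences, and section
4 lists some remaining questions.

\section{Proof of the main theorem}

If $l,m,j$ have a common factor then (\ref{rec}) splits into independent
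copies of a smaller recurrence, so we assume throughout that
\begin{equation}\label{prim}
\gcd(l,m,j)=1 .
\end{equation}
Let $S$ be the shift $n\to n+1$, and set
\[
d=\gcd(l,m),\quad L=lm/d,\quad \Theta=S^L,\quad \Delta=(S^l-1)(S^m-1),\quad
\Sigma=S^j+S^k,
\]
\[
D(x)_n=x_nx_{n+N}-x_{n+l}x_{n+m},\qquad D(x,y)=D(x+y)-D(x)-D(y).
\]
Then (\ref{rec}) is $D(x)=\Sigma x$, and it is invariant under reversal of the
sequence. A \emph{class} means a residue class modulo $d$. The \emph{matrix}
of a sequence $y$ on the class of $n$ is $(y_{n+al+bm})_{a,b\in\Z}$, and the
\emph{rank} of $y$ on that class is the rank of this matrix.

\subsection{Linear relations and the Laurent property}

The first implication is known \cite{fh,hp}. For completeness we recall the
determinant argument of those papers.

\begin{propn}\label{lin}
(i) implies (ii).
\end{propn}
\begin{proof}
Let $\delta_n=\det(x_{n+al+bm})_{0\le a,b\le2}$. The Desnanot-Jacobi identity
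gives $x_{n+N}\delta_n=D(\Sigma x)_n$, so $\delta_n=8$ if $q=0$. Otherwise we
may take $m=2j$ and $k=j+l$. With $y_n=x_n+x_{n+l}$, the recurrence gives
\[
y_nx_{n+l+2j}-y_{n+2j}x_{n+l}=y_{n+j},\qquad
y_{n+l+2j}x_{n+l}-y_{n+l}x_{n+l+2j}=y_{n+l+j}.
\]
Hence $x_{n+l}D(y)_n=G_n$ and $x_{n+l+2j}D(y)_n=G_{n+j}$, where
$G_n=y_ny_{n+l+j}+y_{n+l}y_{n+j}$. It follows that
$\delta_{n-j}=G_n/(x_{n+l}x_{n+l+j})$ has period $j$, and it is positive for
positive initial data.

In both cases $\delta_{n+m}=\delta_n\ne0$. So the connected $4\times4$ minors
vanish, by the same identity, and $x$ has rank 3 on every class. The operator
$\Theta$ acts on the column space by $a\to a+m/d$, sending column $b$ to
column $b+l/d$. By the Cayley-Hamilton theorem, a cubic in $\Theta$
annihilates $x$ on that class. The product of these $d$ cubics annihilates $x$.
\end{proof}

The next argument is a form of singularity confinement (compare \cite{hone}).

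\begin{propn}
(ii) implies (iii).
\end{propn}
\begin{proof}
The monic minimal polynomial of $x$ has non-zero constant term. By uniqueness,
its coefficients are fixed by the field automorphism
$\varphi:x_n\mapsto x_{n+1}$. Let
$R_n=\Z[x_{n+1}^{\pm1},\ldots,x_{n+N}^{\pm1}]$, and let $\val$ be the
valuation of a prime element of $R_{-1}$. We must show that $\val(x_n)\ge0$
for all $n$.

Since $R_n[1/x_n]=R_{n-1}[1/x_{n+N}]$, the valuation comes from a prime of
each successive ring, in either direction, for as long as the terms met have
valuation zero. If some term has non-zero valuation, then after reversing and
shifting we may assume that $\val$ comes from a prime of $R_0$ dividing $x_0$.
This prime is $F=x_lx_m+x_j+x_k$, which is irreducible in $R_0$.

Take $j\le k$. The substitution $x_n\mapsto-(1+z^{-q})z^{n-j}$ for
$1\le n\le N$ sends $F$ to zero. By induction, it sends every $x_n$ with
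$n\ge1$ to a non-zero rational function of degree $n-j$, because
$2n+N-2j>n+k-j$. Thus $\val(x_n)=0$ for all $n\ge1$. Consequently the
valuations $\val\circ\varphi^n$, $n\ge0$, all come from primes of $R_0$. They
are distinct, since the $n$th is positive on $x_{-n}$ and the later ones are
not. A non-zero invariant of $\varphi$ has the same value under all of them,
so that value is zero. Running the linear relation backwards now gives
$\val(x_n)\ge0$ for all $n$.
\end{proof}

Clearly (iii) implies (iv), so it remains to prove that (iv) implies (i). From
now on $x$ is the unit sequence, indexed so that
\begin{equation}\label{sym}
x_{-N}=\cdots=x_{-1}=1,\qquad\text{and hence}\qquad x_{-N-1-n}=x_n .
\end{equation}

\subsection{Integrality bounds the rank}

The following lemma holds for all values of the parameters.

\begin{lem}\label{growth}
There are numbers $\mu(n)>0$, depending only on the class of $n$, with
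$\log x_n=\mu(n)n+O(1)$ as $n\to\infty$ and $2\mu(n)>\mu(n\pm j)$. For every
$R>0$ there is a finite sum, with real exponents $\eta$ and $L$-periodic
coefficients, such that
\[
x_n=\sum_\eta c_\eta(n)e^{\eta n}+O(e^{-Rn}).
\]
\end{lem}
\begin{proof}
Put $P_n=x_{n+l}/x_n$ and
\begin{equation}\label{eps}
\varepsilon_n=(\Delta\log x)_n=\log\frac{P_{n+m}}{P_n}
=\log\Big(1+\frac{x_{n+j}+x_{n+k}}{x_{n+l}x_{n+m}}\Big)>0 .
\end{equation}
The recurrence gives
\[
P_{n+m}-P_n=\frac{(\Sigma x)_n}{x_nx_{n+m}},\qquad
\rho_n:=\frac1{P_{n-l}}-\frac1{P_{n-l+m}}=\frac{(\Sigma x)_{n-l}}{x_nx_{n+m}},
\]
so $P_{n+m}\le P_n+\rho_n\max(P_{n+j-l},P_{n+k-l})$. All indices of $P$ on the
right are less than $n+m$, so the running maximum of $P$ grows by a factor of
at most $1+\rho_n$ at each step. The positive series $\sum_{n\ge0}\rho_n$
telescopes and converges. Hence $P_n$ is bounded for $n\geq 0$, and
$\sum_{n\ge0}\varepsilon_n<\infty$.

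A non-negative multiple $n$ of $d$ has $n/L+O(1)$ representations as $al+bm$
with $a,b\ge0$. Solving $\Delta\log x=\varepsilon$ therefore gives
\[
\log x_n=\mu(n)n-\frac1L\sum_p\varepsilon_p\min(n,N+p)+O(1),\qquad
\mu(n)=\frac1L\sum_p\varepsilon_p,
\]
where $p\ge-N$ runs over the class of $n$. So $\log x_n-\mu(n)n$ is $o(n)$ and
bounded above, and it is bounded on any class where $\varepsilon$ decays
exponentially. As $\varepsilon_n\to0$, we have $2\mu(n)\ge\mu(n\pm j)$. If
equality occurs, take such a class with $\mu(n)$ largest. On the neighbouring
class with rate $2\mu(n)$ both inequalities are strict, so $\varepsilon$ decays
exponentially there. Then (\ref{eps}) is bounded away from zero on the class
of $n$, a contradiction. Thus $R_0=\min(2\mu(n)-\mu(n\pm j))>0$, the first
assertion holds, and $\varepsilon_n=O(e^{-R_0n})$.

Suppose that $\varepsilon$ has an expansion of the stated kind, with negative
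exponents and error $O(e^{-Rn})$. Then so does
$Y_n=\sum_{a,b\ge0}\varepsilon_{n+al+bm}$. The sequence $\log x-Y$ is killed
by $\Delta$, hence by $(\Theta-1)^2$, so it is $\mu(n)n$ plus an $L$-periodic
sequence. Exponentiating, we obtain expansions of $(x_ne^{-\mu(n)n})^{\pm1}$
with error $O(e^{-Rn})$. Then (\ref{eps}) gives an expansion of $\varepsilon$
with error $O(e^{-(R+R_0)n})$, and the lemma follows by induction.
\end{proof}

Borel's theorem \cite{borel} states that a function which is meromorphic in a
disc $|z|<R$ with $R>1$, and has a Taylor series at 0 with integer
coefficients, is rational.

\begin{propn}\label{rank}
Assume (iv). Then $x_n\in\Z$ for all $n\in\Z$, and $x$ has rank at most 4 on
every class. If $d$ is odd then $x=u+v+\bar u$, where $\Theta$ acts on the
three terms by $\Lambda,1,\Lambda^{-1}$, with $\Lambda>1$,
$\kappa:=\Lambda+\Lambda^{-1}\in\Z$ and $D(u)=D(\bar u)=0$.
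\end{propn}
\begin{proof}
\emph{Step 1: the expansion is finite.} By (iv) and (\ref{sym}), the $x_n$ have
a common denominator. By Lemma \ref{growth}, $\sum_{n\ge0}x_nz^n$ is
meromorphic in the plane, so it is rational. Each non-zero $c_\eta$ produces a
pole on $|z|=e^{-\eta}$. Hence $x_n$ equals a finite sum of \emph{components}
$c_\eta(n)e^{\eta n}$ for large $n$. This sum satisfies (\ref{rec}) for large
$n$, hence identically, and so it equals $x_n$ for all $n$.

The sequences $\Theta^ix$, $i\in\Z$, generate a lattice of finite rank on
which $\Theta$ is an automorphism. Its characteristic polynomial is monic and
integral with constant term $\pm1$. So all $x_n$ are integers, and the numbers
$e^{L\eta}$ are algebraic units. Galois conjugation of these units permutes
the exponents occurring on each class, respects additive relations between
them, and conjugates the components. Each orbit of exponents has sum zero.

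\emph{Step 2: the two leading components.} In this proof, class $r$ means
$n\equiv rj\pmod d$. On class $r$, the sequence $\Sigma x$ involves the two
\emph{neighbours} $r\pm1$, which may coincide. Let $E_r$ be the set of
exponents on class $r$, and let $M_r=\max E_r$. The leading component $u$ is
positive. Since $2M_r>M_{r\pm1}$ we have $D(u)=0$, so $u$ and its conjugates
have rank 1. For any other component $v$ we have
$D(u,v)_n=u_nu_{n+N}\Delta(v/u)_n$, and $v/u$ decays exponentially. Thus
\begin{equation}\label{green}
\frac vu=\sum_{a,b\ge0}S^{al+bm}\Big(\frac{D(u,v)}{u\,S^Nu}\Big).
\end{equation}
In particular $D(u,v)\ne0$, and $D(u,v)>0$ implies $v>0$. If $v$ is the second
component, then $D(u,v)$ is the leading component of $\Sigma x$, which is a sum
of one or two positive terms of rank 1. Hence the second component is positive
and has rank at most 2, and its exponent is
\begin{equation}\label{second}
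\max(M_{r-1},M_{r+1})-M_r .
\end{equation}

\emph{Step 3: conjugates of the largest exponent.} Let $M=\max M_r$, with orbit
$O=\{\eta_1>\cdots>\eta_p\}$, and call class $r$ \emph{maximal} if $M_r=M$. By
(\ref{second}), a maximal class has only one positive exponent. Therefore
$\eta_1=M$, $\eta_2<0$, and $O\subset E_r\subset O\cup\{0\}$ for such a class.
Renumber so that class 0 is maximal.

Suppose that $p=2$, so $O=\{\pm M\}$. By (\ref{second}) the second exponent
exceeds $-M$, so it is 0 and one neighbour is maximal. The only positive
exponent of $D(x)$ on class 0 is $M$, so the other neighbour is maximal too.
Thus $E_r=\{M,0,-M\}$ for all $r$, and all the assertions follow.

Suppose that $p\ge3$. The positive exponents of $D(x)$ on class 0 are the sums
$M+\eta$ with $\eta\in E_0\setminus\{M\}$. Since $0<\eta_1+\eta_2<M$, some
neighbour is not maximal. Take such a neighbour with the largest leading
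exponent, say class 1. Its leading component cannot cancel, so
$M_1=\eta_1+\eta_2$, and its second exponent is $-\eta_2$. The conjugate
$-\eta_p$ is larger, so it equals $M_1$, which forces $p=3$. Hence
$-O\subset E_1$, and the two leading exponents of class 1 are
$-\eta_3,-\eta_2$. The same holds for class $-1$ if it is not maximal. Indeed
$M_{-1}>M/2>-\eta_2$, and $M_{-1}$ must occur in $E_1$ or in $D(x)$ on class 0,
so $M_{-1}=-\eta_3$.

We claim that if such a neighbour has exponents outside $-O$, then the largest
of them, $\xi$, has a positive component. Take class 1. As orbits sum to zero,
$0\le\xi<-\eta_2$. The two largest exponents of $D(x)$ on class 1 are then $M$
and $\xi-\eta_3\in(0,M)$. Since $E_0$ avoids $(0,M)$, we get
$\xi-\eta_3\in E_2$. So class 2 is not maximal, and $M_2=\xi-\eta_3$. Its
leading component is positive, and (\ref{green}) proves the claim.

If $0\in E_0$, then class $-1$ is maximal, and classes 0 and $-1$ have positive
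components of exponent 0. Also $E_1\subset-O\cup\{0\}$, so by the claim the
component of exponent 0 on class 1 is non-negative. The periodic component
$v>0$ on class 0 then satisfies $v_nv_{n+N}>v_{n+l}v_{n+m}$, and taking the
product over a period gives a contradiction. So $E_0=O$, neither neighbour is
maximal, and the exponents of $D(x)$ on class 0 lie in $-O$. Any further
components on classes $\pm1$ would have to cancel, which the claim forbids.
Thus $E_{\pm1}=-O$. It follows that $E_{\pm2}\subset O$, so classes $\pm2$ are
maximal. The sets $O$ and $-O$ therefore alternate. Hence $d$ is even, and on
each class $x$ is a sum of three components of rank 1.
\end{proof}

\subsection{Reduction to characteristic two}

For the rest of the proof we assume (iv) and $q\ne0$. All $x_n$ are odd, by
induction. Let $w_n\in\F_2$ be the residue of $(x_n-1)/2$. Then (\ref{rec})
gives
\[
\chi(S)w=1,\qquad \chi(z)=(1+z^l)(1+z^m)+z^j+z^k\in\F_2[z].
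\]
Since $w\neq0$ has $N$ consecutive zeros, its minimal polynomial is
$(1+z)\chi$. In particular, for odd $d$,
\begin{equation}\label{div}
(1+z)\chi\ \text{ divides }\ (1+z^L)(1+\kappa z^L+z^{2L}).
\end{equation}
Put $f=\Delta w$. Its minimal polynomial is
$\psi=(1+z)\chi/\gcd\big((1+z)\chi,(1+z^l)(1+z^m)\big)$.

\begin{lem}\label{three}
The sequence $f$ has rank at most 3 on every class.
\end{lem}
\begin{proof}
Write $(x_{ab})$ for the matrix of $x$. The matrix with entries
$\frac12(x_{ab}-x_{a0}x_{0b}/x_{00})$ has rank at most 3, and it reduces to
$(w_{ab}+w_{a0}+w_{0b}+w_{00})$ modulo 2. Taking differences of consecutive
rows and columns gives the matrix of $f$.
\end{proof}

Roots will be taken in $\overline{\F}_2$, where all non-zero elements have odd
order. Write $C_n$ for the group of $n$th roots of unity, $\omega$ for a root
of $\Phi(z)=1+z+z^2$, and $n'$ for the odd part of $n$. Put
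\[
g=\gcd(l,q),\qquad h=\gcd(m,q).
\]
By (\ref{prim}), the numbers $g',h',d'$ are pairwise coprime. To each
$\zeta\ne0$ we attach
\[
\sigma=\zeta^l,\quad\tau=\zeta^m,\quad\theta=\zeta^{j-k},\qquad
s=\sigma+\sigma^{-1},\quad t=\tau+\tau^{-1},
\]
and we call $\sigma,\tau$ the \emph{labels} of $\zeta$. We have
\begin{equation}\label{rel}
\zeta^{2j}=\sigma\tau\theta,\qquad \theta^l=\sigma^{j-k},\qquad
\theta^m=\tau^{j-k},
\end{equation}
and $(\sigma,\tau,\theta)$ determines $\zeta$. Expanding
$\zeta^{-N}\chi(\zeta)^2$ shows that $\zeta$ is a root of $\chi$ exactly when
\begin{equation}\label{root}
\theta+\theta^{-1}=st .
\end{equation}
Note that $s=1$ if and only if $\sigma$ has order 3, and
$s\in\F_4\setminus\F_2$ if and only if $\sigma$ has order 5. Unless otherwise
stated, a root means a root of $\chi$. A root is \emph{trivial} if $st=0$. The
trivial roots form the set $C_{g'}\cup C_{h'}$, which has $g'+h'-1$ elements.
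All other roots have the same multiplicity in $\psi$ as in $\chi$.

\begin{lem}\label{oddodd}
At least one of $l,m$ is even.
\end{lem}
\begin{proof}
Otherwise $L$ is odd, $q$ is even and $(1+z)^2\mid\chi$. By (\ref{div}),
$\kappa$ is even, 1 is exactly a double root, and all roots satisfy
$\zeta^L=1$. So $\sigma$ and $\tau$ have coprime orders. At a root,
$z\,d\chi/dz$ equals $\sigma+\tau$ or $1+\sigma\tau$, according to the parity
of $j$. Hence all roots other than 1 are simple, and $(\Theta+1)^2w=1$.

Therefore $y=\frac12(\Theta-\Theta^{-1})x$ is a sequence of odd integers. It is
a multiple of $u-\bar u$, so $D(y)$ is $L$-periodic. Comparing components in
$D(x)=\Sigma x$ gives $D(x,y)=\Sigma y$. Write $y=x+2\tilde y$. Then
$D(x,\tilde y)-\Sigma\tilde y=-\frac12D(x)$, and modulo 2 we obtain
\[
\chi(S)\tilde y\equiv f,\qquad \tfrac12D(y)\equiv f+\Delta\tilde y .
\]
A non-trivial root would thus be a double root of the minimal polynomial of
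$\tilde y$ modulo 2, and so of that of $\frac12D(y)$. This is impossible, as
$1+z^L$ is squarefree. Hence $N=\deg\chi=g+h$. So $q$ is an even multiple of
both $l$ and $m$, contradicting $0<q<N$.
\end{proof}

Thus either $N$ is odd, or $l,m$ are even and $j,k$ are odd. The roots with
$t=1$ are described by the identity
\begin{equation}\label{id}
z^m\chi=(1+z^{j+m})(1+z^{k+m})+\Phi(z^m)(1+z^N).
\end{equation}
For $i\in\{j,k\}$, let $H_i=\gcd(m,i)$ if $m+i$ is divisible by a higher power
of 3 than $m$ is, and let $H_i=0$ otherwise. Then
\begin{equation}\label{H}
\deg\gcd\big(1+z^{i+m},\Phi(z^m)\big)=2H_i .
\end{equation}
Put $H=\max(H_j,H_k)$, and let $\Pi$ be the product of the non-zero $H_i$. By
(\ref{prim}), the non-zero $H_i$ and $h$ are pairwise coprime, so
$\Pi h\mid m$, and $3\mid h$ implies $H=0$. Both $H_i$ are non-zero exactly
when $3\mid g$. In that case $\omega^{\pm1}$ are trivial roots with $t=1$, and
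they are the only common roots of the two polynomials in (\ref{H}). There are
no other trivial roots with $t=1$.

\begin{lem}\label{mult}
Put $\alpha=l/l'$, $\beta=m/m'$ and $\gamma=q/q'$.
\begin{enumerate}
\item[(a)] Let $N$ be odd, with $m$ and $k$ even. Every multiple root has
$t=1$, satisfies $\zeta^{k+m}=1$, and has multiplicity at most $\beta$. So the
factor of $\chi$ formed by the roots with $t=1$ is
$\gcd\big((1+z^{j+m})(1+z^{k+m}),\Phi(z^m)\big)$.
\item[(b)] Let $l,m$ be even. Then $\psi$ is squarefree. The total
multiplicity $T$ of the trivial roots is $g+h-2$, and $\psi$ has no trivial
root, except in two mutually exclusive cases:
\[
\text{(E1)}\ \ \gamma>\max(\alpha,\beta);\qquad
\text{(E2)}\ \ 3\mid g\text{ and }\gamma=\alpha,\ \text{ or }\
3\mid h\text{ and }\gamma=\beta .
\]
In these cases $T=g+h$, and the trivial roots of $\psi$ are $1$ and
$\omega^{\pm1}$ respectively.
\end{enumerate}
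\end{lem}
\begin{proof}
We expand in $\epsilon$, where $z=\zeta(1+\epsilon)$.

(a) At a multiple root the odd and even parts of $\chi$ vanish, so
$\zeta^j=\sigma(1+\tau)$ and $\zeta^k=1+\tau$. Multiplying these gives
$\Phi(\tau)=0$, and then $\zeta^{k+m}=1$ and $\zeta^{j+m}=\sigma$. If $\sigma$
has order 3 then $\zeta^L\ne1$, so (\ref{div}) gives $\chi\mid1+z^{3L}$ and the
bound follows. Otherwise the second term of (\ref{id}) begins with
$\tau(1+\sigma\tau)\epsilon^\beta$. The first term has odd order if $\sigma=1$,
and has leading coefficient $1+\sigma$ if not. Cancellation would require
$\sigma=\tau$, so it does not occur.

(b) Here $z\,d\chi/dz=z^j+z^k$, so non-trivial roots are simple and no
multiplicity exceeds $\gamma+1$. At a root $\zeta\ne1$ with $\sigma=1$, the
terms $(1+z^l)(1+z^m)$ and $z^j+z^k$ begin with $(1+\tau)\epsilon^\alpha$ and
$\tau^{1/2}\epsilon^\gamma$. The multiplicity is therefore
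$\min(\alpha,\gamma)$, unless $\alpha=\gamma$ and $\zeta=\omega^{\pm1}$, when
it is $\alpha+1$. Roots with $\tau=1$ are similar.

Finally, $q\equiv N+2\pmod4$. So either $\gamma=2$, or $\gamma\ge4$ and exactly
one of $\alpha,\beta$ is 2. Hence $\gamma\ne\alpha+\beta$, and 1 has
multiplicity $\min(\alpha+\beta,\gamma)$. This equals
$\min(\alpha,\gamma)+\min(\beta,\gamma)$ in case (E1), and is smaller by 2
otherwise. Adding up the multiplicities gives the result.
\end{proof}

\subsection{Roots with a label of order three}

Our next aim is the following consequence of Lemma \ref{three}.

\begin{propn}\label{key}
Either all non-trivial roots have $s=1$, or all of them have $t=1$.
\end{propn}

In this subsection we take $m$ and $k$ even when $N$ is odd. Write
$f=\sum f^\zeta$, a sum of generalized eigenvectors of $S$ over the roots of
$\psi$. Decompose the matrix of $f$ on a class according to the generalized
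eigenspaces of the shifts $a\to a+1$ and $b\to b+1$. This gives a block matrix,
whose block in row $\sigma$ and column $\tau$ comes from the $f^\zeta$ with
those labels.

By (\ref{root}), at most two roots share a block. If two do, then their values
of $\theta$ are distinct and mutually inverse, and (\ref{rel}) gives
$\theta^d=\sigma^q=\tau^q=1$. In that case $s,t\notin\F_2$. For example, $t=1$
would give $\theta=\sigma^{\pm1}$, so $\theta^d=\theta^q=1$ and $\theta=1$. A
block containing exactly one root of $\psi$ is non-zero on every class. For a
multiple root this holds because $d$ is then odd, while the period of
$\zeta^{-n}f^\zeta_n$ is a power of 2.

When only simple roots are involved the blocks are scalars. On the class of
$2j\nu$, after rescaling rows and columns, they are
$E_\nu(\sigma,\tau)=\sum c_\zeta\theta^\nu$ with $c_\zeta\ne0$, and they satisfy
$E_{\nu+1}+E_{\nu-1}=stE_\nu$. We shall also use the following remark. A
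non-zero sum of at most two exponentials in $\nu$ vanishes at most once among
three consecutive values of $\nu$. So the product of two such sums is not
identically zero.

\begin{lem}\label{minor}
Let $s_1\ne s_2$ and $t_1\ne t_2$ be non-zero. For $a,b\in\{1,2\}$ let
$p_{ab}$ be a sequence with
$p_{ab}(\nu+1)+p_{ab}(\nu-1)=s_at_b\,p_{ab}(\nu)$. If $p_{11}$ and $p_{22}$ are
not identically zero, then neither is $p_{11}p_{22}+p_{12}p_{21}$.
\end{lem}
\begin{proof}
Let $Y$ be the sum of the shifts $\nu\to\nu\pm1$. Writing the sequences as sums
of exponentials shows that $p_{11}p_{22}$ is killed by
$Y^2+s_1s_2t_1t_2Y+(s_1t_1+s_2t_2)^2$. The corresponding operator for
$p_{12}p_{21}$ differs from this one by the scalar
$(s_1+s_2)^2(t_1+t_2)^2\ne0$. If the two products were equal, both would
vanish, contrary to the remark above.
\end{proof}

If a root satisfies $\zeta^L=1$ and $t=1$, then $\theta=\sigma^{\pm1}$ and
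$\tau^{j-k}=\sigma^{\pm m}=1$. Since also $\tau^l=1$, we obtain, by symmetry,
\begin{equation}\label{ord3}
\text{if }\zeta^L=1,\text{ then } t=1\text{ implies }3\mid g,
\text{ and } s=1\text{ implies }3\mid h .
\end{equation}

\begin{lem}
Proposition \ref{key} holds if some root has $\zeta^L\ne1$.
\end{lem}
\begin{proof}
Let $f_{(\lambda)}$ be the sum of the $f^\zeta$ over non-trivial roots with
$\zeta^L=\lambda$. Either label determines $\zeta^L$, so on each class the
ranks of the $f_{(\lambda)}$ add up to at most 3. Squaring the entries shows
that $f_{(\lambda)}$ and $f_{(\lambda^2)}$ have equal rank. For each
non-trivial root there is a class on which the blocks of $\zeta$ and
$\zeta^{-1}$ are both non-zero. So the orbit of $\zeta^L$ under squaring and
inversion has at most three elements. Hence $\zeta^{3L}=1$, and $f_{(\omega)}$
has rank at most 1 on every class.

We claim that if $f_{(\lambda)}$ has rank at most 1 on every class, then its
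roots all have $s=1$ or all have $t=1$. If one of them is multiple, then $l$ is
odd. Project onto its row $\sigma$ and apply $S^l+\sigma$. These row operations
leave a non-zero matrix supported on the columns with $t=1$, so all the roots
have $t=1$. If the roots are simple, then by Lemma \ref{minor} any two have the
same $s$ or the same $t$. So they all have the same $s$ or all have the same
$t$. The common value is 1, because the set of roots is stable under
$\zeta\mapsto\zeta^{-2}$.

The claim applies to $f_{(\omega)}$. Say its roots have $t=1$; the other case
is the same. Then no two of them share a block, so $f_{(\omega)}$ and
$f_{(\omega^2)}$ are non-zero on every class, and the claim applies to
$f_{(1)}$ too. A root of $f_{(1)}$ with $s=1$ would give $3\mid h$ by
(\ref{ord3}), so $H=0$ and there would be no roots with $t=1$. Hence all
non-trivial roots have $t=1$.
\end{proof}

For the rest of this subsection we assume that $\zeta^L=1$ for every root. Put
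$A=m'/d'$ and $B=l'/d'$. Then $\sigma\in C_A$ and $\tau\in C_B$ have coprime
orders. Call $\sigma$ \emph{special} if $\sigma\in C_{h'}$, and call $\tau$
special if $\tau\in C_{g'}$. By (\ref{ord3}), a label of order 3 of a root is
special. Equations (\ref{rel}) and (\ref{root}) give the following facts about
roots, together with their analogues for $\sigma$ and $\tau$ interchanged.
\begin{enumerate}
\item[(F1)] If $\tau$ is not special, then $(s,\tau)$ determines $\theta$. If
$\sigma$ is not special either, then $(s,\tau)$ also determines $\sigma$.
\item[(F2)] If $\sigma$ is special and $\tau\ne1$ is given, then $\theta$ lies
in a fixed coset of $C_{d'}$, and $\theta$ determines $s$. For special $\tau$
this coset is $C_{d'}$ itself.
\end{enumerate}

\begin{lem}
Every root has at least one special label.
\end{lem}
\begin{proof}
Suppose that some root has none. Let $\mathcal S$ and $\mathcal T$ be the orbits
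of its $s$ and $t$ under squaring. Both have at least two elements, and all
roots with values in $\mathcal S\times\mathcal T$ are simple. For
$s_a\in\mathcal S$ and $t_b\in\mathcal T$, let $Q_{ab}$ be the $2\times2$
submatrix of $E_\nu$ on rows $\sigma_a^{\pm1}$ and columns $\tau_b^{\pm1}$. By
(F1) and the symmetry $\zeta\mapsto\zeta^{-1}$, it is zero, invertible and
diagonal, or invertible and antidiagonal. Its non-zero entries are single
exponentials.

The $4\times4$ matrix $(Q_{ab})_{a,b=1,2}$ is singular for all $\nu$. So if
$Q_{11}$ and $Q_{22}$ are non-zero, then so are $Q_{12}$ and $Q_{21}$. It
follows that every $Q_{ab}$ is non-zero. If an even number of these four blocks
were antidiagonal, the determinant would factor into two $2\times2$
determinants. By Lemma \ref{minor} each is a non-zero sum of two exponentials,
so their product could not vanish identically. Thus the number is always odd.
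This is impossible for all three pairs among three elements of $\mathcal S$, or
of $\mathcal T$. Hence $|\mathcal S|=|\mathcal T|=2$. Then $\sigma$ and $\tau$
both have order 5, a contradiction.
\end{proof}

Count the distinct non-trivial roots as follows: $U$ have only $\sigma$
special, $V$ have only $\tau$ special, and $W$ have both special. By (F2),
\begin{equation}\label{UVW}
U\le2d'(B-g'),\quad V\le2d'(A-h'),\quad W\le2(d'-1)\big(\min(g',h')-1\big).
\end{equation}

\begin{lem}\label{done}
We have $d'=1$. If $l,m$ are even, then $\psi$ has a trivial root, and all
non-special elements of $C_A$ and $C_B$ occur as labels.
\end{lem}
\begin{proof}
If $l,m$ are even, then $g+2(l'-g')\le l$ and $h+2(m'-h')\le m$. Hence
\[
N=T+U+V+W\le g+h+2(l'-g')+2(m'-h')-2(d'-1)\le N-2(d'-1).
\]
So $d'=1$ and equality holds throughout, which gives the assertions.

Now let $N$ be odd, and suppose that $d\ge3$. We need an elementary bound.
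Consider a matrix of rank at most 3, with $K$ rows and $C$ columns, in which
the supports of any two rows meet in at most $\lambda$ places. Then it has at
most $C+2\lambda K$ non-zero entries. For $K\le5$ this follows by
inclusion-exclusion. For $K>5$ it suffices, by induction, to find a row with at
most $2\lambda$ non-zero entries. If three rows are dependent, take one that
lies in the span of the other two. If not, each non-zero column has at most two
zeros, and any row with $c$ non-zero entries satisfies
$(K-3)c\le(K-1)\lambda$.

Replace the blocks by scalars with the same pattern of zeros, by taking generic
combinations of rows and of columns within each label. Keep the non-special
columns, and one row from each pair of special labels $\sigma^{\pm1}\ne1$. If
two of these rows share a column $\tau$, then the ratio of the two values of
$\theta$ lies in $C_d\setminus\{1\}$, by (F2). Different columns give different
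ratios. Indeed $\tau\mapsto\tau^{-1}$ inverts the ratio, and Lemma \ref{minor}
deals with different values of $t$. So the bound applies with $\lambda=d-1$.
Using the symmetry $\zeta\mapsto\zeta^{-1}$, and then interchanging rows and
columns, we get
\begin{equation}\label{UV}
U\le2(B-g)+2(d-1)(h-1),\qquad V\le2(A-h)+2(d-1)(g-1).
\end{equation}
Together with (\ref{UVW}) this gives $U+W\le2(d-1)(h-1)+Y$. Here $Y=0$ if
$B=g$, while otherwise $B\ge3g$ and $Y=2B+2(d-2)g$.

We have $l=dB$, $m=\beta dA$ and $N=g+h-1+U+V+W+X$, where $X$ is the total
excess multiplicity. By Lemma \ref{mult}(a) there are at most $2\gcd(m,k)'$
multiple roots, and $\gcd(m,k)'$ divides $A/h$. So $X\le2(\beta-1)A/h$, and
$h-1+X\le2(\beta-1)A$.

If $d=3$ then $3\nmid g$, so $X=0$ by (\ref{ord3}). Also $g+Y\le l$. Thus
\[
N\le l+(2d-1)(h-1)+2d(A-h)<l+2dA\le N .
\]
If $d\ge5$ then $3g+Y\le l$. Averaging the two bounds for $V$, with weight
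$1/(d-1)$ on (\ref{UV}), gives $V\le2(d-1)(A-h)+2g$. Thus
\[
N\le l+2(d-1)(A-1)+2(\beta-1)A<l+\beta dA=N .
\]
Both cases are impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By (\ref{ord3}), roots with $s=1$ and roots with $t=1$ cannot both occur. So it
suffices to exclude a root with $s,t\notin\F_2$. Suppose that there is one.

Since $d'=1$, we have $W=0$. Divide the roots of $\psi$ into \emph{packets}:
those with a given special pair $\sigma^{\pm1}\ne1$, those with a given special
pair $\tau^{\pm1}\ne1$, and possibly $\{1\}$. The \emph{value} of a packet is
$s$, $t$ or $0$ respectively. By (F2) and Lemma \ref{mult}, different packets
occupy different rows and columns. So there are at most three packets. Our root
and its conjugates give at least two packets, of equal rank, with values
outside $\F_2$. Hence every packet has rank 1.

Suppose first that there is also a packet with value in $\F_2$. Then the other
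two have values $\omega^{\pm1}$. We claim that the cube of a non-special label
from these two packets is non-special and labels no root. Say $s=\omega^{\pm1}$,
so that $t\notin\F_4$. By (\ref{rel}), a root with special $\sigma$ and label
$\tau^3$ would have $\theta^3$ in place of $\theta$. Its value of $s$ would be
\[
\frac{\theta^3+\theta^{-3}}{\tau^3+\tau^{-3}}
=s\Big(\frac{st+1}{t+1}\Big)^2\notin\F_4 .
\]
This is non-zero, so $\tau^3$ is not special, and it is not the value of any
packet. The claim follows. For even $l,m$, Lemma \ref{done} supplies the third
packet and contradicts the claim. So from now on $N$ is odd.

Suppose that there is a packet with $t=1$, so that $3\mid g$. Let $Z$ be the
number of non-special labels in the other two packets. By Lemma \ref{mult}(a),
\begin{equation}\label{Z}
N\le g+h-1+2(H_j+H_k-1)+2Z .
\end{equation}
If those packets have $s=\omega^{\pm1}$, then they cannot contain both labels
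$\tau$ and $\omega\tau$. Indeed these labels give the same $\theta$, so
$(\omega\tau^2+\omega^2)/(\tau^2+1)\in\F_4$, and $\tau$ would be special. Thus
$Z\le(l-g)/3$. Also $h\ge5$ and $\Pi\ge2$, so $h-1+2\Pi<\Pi h\le m$. This
contradicts (\ref{Z}).

If instead they have $t=\omega^{\pm1}$, then $15\mid g$, so all prime factors
of $m'$ are at least 7. Cubing permutes $C_{m'}$, and the claim gives
$2Z\le m'-h$. Moreover $m'$ divides neither $j$ nor $k$, since otherwise
(\ref{rel}) would give $\theta=\sigma^{\pm1}$ whenever $\tau$ is special. So
$H_j\le m/14$ and $H_k\le m/7$. Now (\ref{Z}) gives $N<l+3m/7+m/2$, which is
false.

Finally, suppose that there is no packet with $t=1$. Then $\chi$ is squarefree.
With $n_0=-(N+1)/2$, the symmetry (\ref{sym}) gives
\[
w_{n_0+n}=n+\sum_{\chi(\zeta)=0}b_\zeta\zeta^n,\qquad b_\zeta=b_{1/\zeta}.
\]
Let $\zeta^*\in C_{lm'}$ have labels $(\sigma^{-1},\tau)$. One label is
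special, so (\ref{rel}) gives $\theta^*=\theta^{\pm1}$, and $\zeta^*$ is a
root. We have $b_{\zeta^*}=b_\zeta$. For trivial roots this holds because
$\zeta^*=\zeta^{\pm1}$. For the others, the packet has rank 1, so
$b_\zeta b_{1/\zeta}=b_{\zeta^*}b_{1/\zeta^*}$. Put $n_\pm=(m'\pm l)/2$. Then
$(\zeta^*)^{n_+}=\zeta^{n_-}$, and so $w_{n_0+n_+}+w_{n_0+n_-}=l=1$ in $\F_2$.
But $|n_\pm|<N/2$, so both terms vanish by (\ref{sym}). This contradiction
completes the proof.
\end{proof}

\subsection{The remaining parameters}

Interchange $l$ and $m$ if necessary, so that all non-trivial roots have $t=1$.
If both orderings have this property, take $m$ even. We first note that each of
the following conditions implies admissibility:
\[
\text{(I)}\ \ l\mid q\text{ and }m\mid q;\qquad
\text{(II)}\ \ l\mid q\text{ and }m=2H_i\text{ for some }i\in\{j,k\}.
\]
For (I) this follows from $q<N$. In (II) we have $i=H_i(6a+1)$ for some
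$a\ge0$, and $q=|12aH_i-l|$. So $a=0$ gives $q=l$. If $a>0$ then $l\mid12a$ by
(\ref{prim}), while $i<N$ says that $H_i(6a-1)<l$. This forces $H_i=1$, since
$H_i=2$ would make $l$ odd. Then $l\in\{6a,12a\}$ and $q\in\{l,0\}$.

\begin{lem}\label{count}
Either the parameters are admissible, or $N$ is odd and one of $j,k$ equals
$2l$ or $2m$.
\end{lem}
\begin{proof}
\emph{Case 1: $l,m$ are even.} We use (\ref{H}) and Lemma \ref{mult}(b). If
$H=0$ then $N\le g+h$, which is (I). If both $H_i$ are non-zero, then
\[
(l-g)+(m-h)\le2H_j+2H_k-4\le2\Pi-2 .
\]
If just one is non-zero, then $N=T+2H$ and (E2) fails. So does (E1), which
would make $2H=(l-g)+(m-h)$ a multiple of 4, although $H$ is odd. Thus
$(l-g)+(m-h)=2\Pi-2$. In either situation $m-h\ge h(\Pi-1)\ge2\Pi-2$. Hence
$l=g$ and $\Pi=H$, and $m=h$ or $m=2H$. This is (I) or (II).

\emph{Case 2: $N$ is odd, and $m$ is even or $\chi$ is squarefree.} Counting
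roots with Lemma \ref{mult}(a) shows that $H\ne0$, so $3\nmid h$, and that
\begin{equation}\label{fin}
(l-g)+(m-h)+1\le2\Pi .
\end{equation}
If both $H_i$ are non-zero, then $\Pi$ can be replaced here by $H_j+H_k-1$.

If $m\ge2\Pi h$, this forces $l=g$, $h=1$ and $m=2H$, which is (II). Otherwise
$m=\Pi h$ and $(l-g)+(h-2)(\Pi-1)\le1$. If $\Pi=1$, then $m\mid q$, and either
$l=g$, or $l=2$ and $q=m$. So suppose that $\Pi\ge2$. Then $h=1$ and
$l-g\le m=\Pi$.

If both $H_i$ exceed 1, the refined form of (\ref{fin}) reads
$(l-g)+(H_j-2)(H_k-2)\le2$. Since $3\mid g$ and $3\nmid m$, this gives (II).
Otherwise $m=H_i$ for some $i$, so $i=am$ with $a\equiv2\pmod3$. If $l>g$ then
$l\le2m$, and so $a=2$. If $l=g$ then $l\mid2a-1$ and $(a-1)m<l$. Hence $m=2$
and $l=2a-1=q$.

\emph{Case 3: $m$ is odd and $\chi$ has a multiple root.} Take $k$ even, and
apply Lemma \ref{mult}(a) with $l$ and $m$ interchanged. A multiple root has
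$s=1$ and $t\in\F_2$, so it is $\omega^{\pm1}$. Thus $3\nmid l$ and
$3\mid k+l$. By our choice of ordering, some non-trivial root has $s\ne1$, so
$H>1$. Then $3\nmid h$, so $\omega$ is non-trivial, $3\nmid m$ and $H\ge5$. Only
one $H_i$ is non-zero. The multiplicity $\delta\ge2$ of $\omega$ is the largest
power of 2 dividing both $l$ and $k$. Counting roots gives
\[
(l-g)+(m-h)+3=2H+2\delta .
\]
If $m>H$ then $h,H\le m/5$, so $l-g+3+2m/5\le2\delta$. As $g\le l/2$ we have
$l<4\delta$, so $g=1$. Then $l=\delta$ and $m<4l$. Now $l\mid k$, $3\mid k+l$
and $k<5l$, so $k=2l$.

If $m=H=H_i$, then $h=1$, $i\equiv2m\pmod{3m}$ and $m=l-g-2\delta+2$. If $g=1$
then $\delta\mid m-1$, so $l<3m$. Otherwise $g\ge5$ and $\delta g\mid l$, so
$m\ge l(1-1/\delta)(1-2/g)\ge3l/10$. In both situations $N<5m$, and $i=2m$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
By Lemma \ref{count} we may relabel so that $k=2m$ and $l=m+j$, where $j$ is odd
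and prime to $m$. Then $\chi=(1+z^j)\Phi(z^m)$. Every $\zeta\in C_j\setminus\{1\}$
is a root with $\sigma=\tau\ne1$, so it has order 3 by Proposition \ref{key}.
Hence $j=1$ or $j=3$. If $j=3$ then $m$ is odd, since otherwise $\omega$ would
have multiplicity $\beta+1$. The pairs $(j,m)=(1,1),(1,2),(3,1)$ are
admissible. We show that every other pair gives a non-integer term, contrary to
Proposition \ref{rank}.

The recurrence is now $x_nx_{n-N}=x_{n-m}x_{n-m-j}+x_{n-j}+x_{n-2m}$. For
$(j,m)=(3,5)$ it gives
\[
x_0=3,\quad x_3=5,\quad x_5=7,\quad x_8=23,\quad x_{10}=33,\quad x_{13}=199/3 .
\]
In general, for $0\le n<m$,
\[
x_n=2\lfloor n/j\rfloor+3,\qquad
x_{m+n}=x_{m+n-j}+4\big(\lfloor n/j\rfloor+1\big)^2 .
\]
If $j=1$, put $K=m$ and $r=0$. If $j=3$, write $m=3K+1$ and put $r=0$, or write
$m=3K-1$ and put $r=2$. In all the remaining cases $r+2j<m$. With $p=2K+1$, the
formulae above give
\[
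(x_{m+r-j},\,x_{m+r},\,x_{m+r+j},\,x_{m+r+2j})=(p,\,p+4,\,p+20,\,p+56)
\]
and $x_{2m+r-j}=p+4(1^2+\cdots+K^2)=p+(p^3-p)/6$. Three more applications of
the recurrence give
\begin{align*}
x_{2m+r}&=p(p+4)+x_{2m+r-j}+3,\\
3x_{N+r}&=(p+4)(p+20)+x_{2m+r}+5,\\
5x_{N+r+j}&=(p+20)(p+56)+x_{N+r}+7 .
\end{align*}
Therefore $90\,x_{N+r+j}=p^3+30p^2+1541p+20814$. Modulo 5 the right-hand side is
$p^3+p+4$, which has no zero. So $x_{N+r+j}\notin\Z$.
\end{proof}

\section{Integrality and other corollaries}

Since (iv) concerns only large $n$, we obtain slightly more than was
conjectured.

\begin{cor}
Conjecture \ref{conj} is true. For inadmissible parameters, the unit sequence
has non-integer terms with arbitrarily large index.
\end{cor}

In the other direction, a single numerical sequence controls the general
solution. The relation constructed in Proposition \ref{lin} has degree $3d$ in
$\Theta$, which gives the following.

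\begin{cor}
If the unit sequence of (\ref{rec}) is eventually integral, then every iterate
is a Laurent polynomial in the initial data, and the general solution satisfies
a linear recurrence of order at most $3lm$ whose coefficients are conserved
quantities.
\end{cor}

\section{Conclusions}

Within the family (\ref{rec}), linearizability, the Laurent property and
integrality of the unit sequence all occur for the same parameters. In
particular, the possibility of integrality without the Laurent property, raised
in \cite{hh}, is not realized there.

Two questions remain. Our argument gives no bound for the position of the first
non-integer term in a general inadmissible case. Also, Lemma \ref{growth} shows
that the generating function of the unit sequence is always meromorphic, but we
used integrality again after proving it rational. We have therefore not decided
whether this function can be rational for inadmissible parameters.

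\end{document}
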